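\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The degree of the theta map in genus two: rank five and real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
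On a curve of genus two, the theta map from the moduli space of rank $r$ bundles to the linear system $|r\Theta|$ is generically finite. Beauville asked for its degree. The answer is known for $r\le 4$, where it is the same for all curves. We determine the base locus and the degree for $r=5$ on every curve. The degree is $9224-25\nu$, where $\nu$ is the number of symmetric endomorphisms $\varphi$ of the Jacobian with $\varphi^2=\varphi+1$. We also prove that for every $r\ge5$ the degree depends on the curve: it drops along the Humbert surface of discriminant $r(r-4)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus two with Jacobian $(A,\Theta)$. To a semistable vector bundle $E$ of rank $r$ and degree $r$ on $C$ one can attach the locus
\[ \theta_r(E)=\{\alpha\in A: H^0(C,E\otimes\alpha)\neq0\}. \]
Either this is a curve of class $r\Theta$, the \emph{theta divisor} of $E$, or it is all of $A$. Fixing the determinant of $E$, we obtain a rational map $\theta_r:M_r\dashrightarrow|r\Theta|$ from the moduli space of such bundles. Source and target both have dimension $r^2-1$, and the map is generically finite by a theorem of Beauville \cite{Be1}; see also Brivio and Verra \cite{BV}. In \cite[(4.7)]{Be2} Beauville asked for its degree, that is, for the number of bundles with a given general theta divisor.

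For $r=2$ the theta map is an isomorphism \cite{NR}, and for $r=3$ it is a double cover (see \cite{Or}). From rank four on it has base points, discovered by Raynaud \cite{Ra} and studied further in \cite{He,Hi}. Pauly \cite{Pa} proved that for $r=4$ the base scheme consists of $16$ reduced points, and concluded that $\deg\theta_4=30$. To our knowledge no further value has been found. In rank five a new difficulty appears: the base locus contains a surface, and this surface lies in the singular locus of the moduli space.

In this paper we answer Beauville's question in rank five for all curves. Our main result, Theorem \ref{main}, is the formula
\[ \deg\theta_5=9224-25\,\nu, \]
where $\nu$ is the number of Rosati-symmetric endomorphisms $\varphi$ of $A$ satisfying $\varphi^2=\varphi+1$. Thus the degree is $9224$ for a general curve, and $9174$ for a general curve whose Jacobian has real multiplication by the golden ratio. The second term counts the \emph{stable} bundles of rank five without theta divisor. Bundles of the same kind exist in every higher rank on suitable curves. As a consequence, for no $r\geq5$ is the degree independent of the curve (Theorem \ref{jump}). We do not determine the degree for $r\ge6$.

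Our base points come from Raynaud's construction, which uses Mukai's Fourier transform \cite{Mu}; we apply it to polarizations which need not be multiples of $\Theta$. The plan of subtracting the contribution of the base locus from the leading term of the Verlinde formula is the one followed by Pauly. To calculate the contribution of the surface we use Laszlo's local description of the moduli space \cite{La}, and replace the cone transverse to the singular locus by the total space of a vector bundle.

\subsection{The plan of the paper}
Section \ref{sec:theta} sets up notation, and Section \ref{sec:known} lists the results we quote. In Section \ref{sec:raynaud} we construct reduced isolated base points in any rank. In Section \ref{sec:base} we find all base points in rank five. The singularities along the base locus are resolved in Section \ref{sec:res}, and the degree is calculated in Section \ref{sec:degree}. Section \ref{sec:jump} treats the dependence on the curve.

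We work over $\C$. Chern classes are taken in rational cohomology.

\section{Theta maps in genus two}\label{sec:theta}

\subsection{The moduli space}
For a bundle $E$ on $C$ we have $\chi(E)=\deg E-\rk E$. We write $K$ for the canonical bundle and $E^\dagger=E^*\otimes K$ for the Serre dual of $E$. Points of $A=\Pic^0(C)$ are identified with line bundles on $C$. A bundle $E$ of slope one \emph{has no theta divisor} if $H^0(E\otimes\alpha)\ne0$ for all $\alpha\in A$. This holds for $E$ if and only if it holds for $E^\dagger$. For semistable $E$ it holds if and only if it holds for one of the stable factors of $E$.

Fix a line bundle $\Lambda$ of degree $r$, and let $M_r$ be the moduli space of semistable bundles of rank $r$ and determinant $\Lambda$. For each $\alpha$, the determinant of cohomology gives a section $\vartheta_\alpha$ of the ample generator $\cL$ of $\Pic(M_r)$, vanishing where $H^0(E\otimes\alpha)\neq0$. By \cite{BNR} these sections span $H^0(\cL)$, this space has dimension $r^2$, and $\theta_r$ is the map defined by $|\cL|$. So the base points are the bundles without theta divisor.

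For a simple bundle $E$, the cotangent space to the deformations of $E$ with fixed determinant is $H^0(\End E\otimes K)/H^0(K)$. Suppose that $h^0(E\otimes\alpha)=1$, and let $s_\alpha$ and $t_\alpha$ span $H^0(E\otimes\alpha)$ and $H^0(E^\dagger\otimes\alpha^{-1})$. Then, up to a nonzero factor, the differential of $\vartheta_\alpha$ at $E$ is
\begin{equation}\label{petri}
\psi_\alpha=s_\alpha\otimes t_\alpha\in H^0(\End E\otimes K).
\end{equation}

\subsection{Direct images}
Let $\cP$ be the Poincar\'e bundle on $\hat A\times A$. We embed $C$ in $\hat A$ by an Abel--Jacobi map, so that $\cP$ restricts to a Poincar\'e bundle on $C\times A$. Let $p:C\times A\to A$ be the projection, and write $\cP_x=\cP|_{\{x\}\times A}$. Pullbacks along projections are omitted from the notation. For a bundle $F$ on $C$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
\ch Rp_*(F\otimes\cP^m)=\chi(F)-m^2\rk(F)\,\Theta .
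\end{equation}
The sheaf $H(F)=p_*(F\otimes\cP)$ is reflexive, hence locally free. We put
\[ \delta(F)=-c_1(H(F))\cdot\Theta. \]

\begin{lemma}\label{delta}
If $E$ has rank $r$ and slope one, then $\delta(E)+\delta(E^\dagger)\le2r$.
\end{lemma}

\begin{proof}
Let $G=R^1p_*(E\otimes\cP)$. By (\ref{grr}) we have $c_1(G)=c_1(H(E))+r\Theta$. By relative duality $G^*\cong(-1)^*H(E^\dagger)$. Hence $c_1(G)=-c_1(H(E^\dagger))+T$, where $T\geq0$ is the divisor of the torsion of $G$. Now intersect with $\Theta$ and use $\Theta^2=2$.
\end{proof}

\subsection{Divisor classes}
We identify a class $N\in\NS(A)$ with a Hermitian form, and also with a Rosati-symmetric endomorphism of $A$, see \cite[Ch.~2 and 5]{BL}. If $\lambda_1,\lambda_2$ are the eigenvalues of $N$ relative to $\Theta$, then
\[ N\cdot\Theta=\lambda_1+\lambda_2,\qquad \chi(N)=N^2/2=\lambda_1\lambda_2. \]
In particular $(N\cdot\Theta)^2\ge4\chi(N)$.

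\begin{lemma}\label{degreeone}
There is no class $Y\in\NS(A)$ with $Y^2\ge0$ and $Y\cdot\Theta=1$.
\end{lemma}

\begin{proof}
The inequality above would force $Y^2=0$, so $Y$ would be the class of an elliptic curve in $A$. The theta divisor, which is isomorphic to $C$, would then map with degree one onto the elliptic curve $A/Y$.
\end{proof}

\section{Known results}\label{sec:known}

\begin{theorem}[Raynaud {\cite[Cor.~1.7.4]{Ra}}]\label{raynaud}
On a curve of genus two, every semistable bundle of slope one and rank at most three has a theta divisor.
\end{theorem}

The leading coefficient of the Verlinde formula for $h^0(\cL^k)$ (see \cite{BeL,Za}) is given by Witten's volume formula \cite{Wi}. In genus two it reads
\[
\int_{M_r}c_1(\cL)^{r^2-1}=\frac{(r^2-1)!\;r^2}{(2\pi)^{r(r-1)}}\,\zeta_r,\qquad
\zeta_r=\sum_{0=a_1<\dots<a_r}\ \prod_{i<j}\frac1{(a_j-a_i)^2},
\]
where the $a_i$ are integers. The sums $\zeta_r$ are values of Witten zeta functions. For $r=2,3,4,5$ they are (see \cite{BBV})
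\[ \frac{\pi^2}6,\qquad\frac{\pi^6}{2835},\qquad\frac{23\,\pi^{12}}{2554051500},\qquad
\frac{\pi^{20}}{650970015609375}. \]
The first three give the intersection numbers $1$, $2$ and $46$. The last denominator is $3^{10}\cdot5^6\cdot7^3\cdot11^2\cdot17$, while $24!=2^{22}\cdot3^{10}\cdot5^4\cdot7^3\cdot11^2\cdot13\cdot17\cdot19\cdot23$. Therefore
\begin{equation}\label{volume}
\int_{M_5}c_1(\cL)^{24}=4\cdot13\cdot19\cdot23=22724 .
\end{equation}

Finally, let $B\subset M_r$ be the base scheme of $|\cL|$, and let $n=r^2-1$. By \cite[Prop.~4.4]{Fu},
\begin{equation}\label{excess}
\deg\theta_r=\int_{M_r}c_1(\cL)^n-\int_B(1+c_1(\cL))^n\cap s(B,M_r),
\end{equation}
where $s(B,M_r)$ is the Segre class. A reduced isolated point of $B$ in the smooth locus of $M_r$ contributes $1$ to the last integral.

\section{Raynaud bundles for other polarizations}\label{sec:raynaud}

\subsection{The construction}
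Let $N$ be an ample line bundle on $A$. Let $\hat Q_N$ be the dual of the direct image of $N\otimes\cP$ on $\hat A$, and let $Q_N=\hat Q_N|_C$. This is a bundle of rank $\chi(N)$, with fiber $H^0(N\otimes\cP_x)^*$ at $x$. For every bundle $F$ on $C$ we have
\begin{equation}\label{adjunction}
\Hom(Q_N,F)=H^0(C\times A,F\otimes N\otimes\cP)=\Hom(N^{-1},H(F)).
\end{equation}
Pulling $N$ back by the translation by $\alpha$ replaces $\hat Q_N$ by $\hat Q_N\otimes\alpha$.

Let $\phi_N:A\to\hat A$ be the isogeny defined by $N$. Its kernel $K(N)$ has order $\chi(N)^2$, and by \cite[Prop.~3.11]{Mu}
\begin{equation}\label{mukai}
\phi_N^*\hat Q_N\cong N^{\oplus\chi(N)} .
\end{equation}

\begin{definition}
A class $N\in\NS(A)$, or a line bundle in this class, is \emph{$r$-admissible} if $N\cdot\Theta=\chi(N)=r>0$. The number of $r$-admissible classes is denoted by $\nu_r(C)$.
\end{definition}

An admissible class is ample, and $\nu_r(C)$ is finite by the Hodge index theorem. The eigenvalues of an $r$-admissible class are the roots of $t^2-rt+r$. Hence $r\ge4$, and
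\begin{equation}\label{eigen}
\lambda_1,\lambda_2>1,\qquad(\lambda_1-1)(\lambda_2-1)=1 .
\end{equation}
The only $4$-admissible class is $2\Theta$; it gives Raynaud's original bundles.

\begin{proposition}\label{construction}
Let $N$ be $r$-admissible.
\begin{enumerate}
\item $Q_N$ has rank $r$ and slope one.
\item For every $\alpha\in A$ the space $H^0(Q_N\otimes\alpha)$ is one-dimensional. It is spanned by the section $s_\alpha$ whose value at $x$ is evaluation at $\alpha$ on $H^0(N\otimes\cP_x)$. Moreover $H(Q_N)\cong N^{-1}$.
\item $\End Q_N\cong\bigoplus_{\eta\in K(N)}\eta$, and $Q_N$ is stable.
\item As $N$ runs over all $r$-admissible line bundles, the $Q_N$ with determinant $\Lambda$ give exactly $r^2\nu_r(C)$ points of $M_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cohomology of a bundle on $\hat A$ is a direct summand of the cohomology of its pullback by $\phi_N$, and this pullback multiplies Euler characteristics by $r^2$. By (\ref{mukai}), the bundle $\hat Q_N\otimes\alpha$ therefore has no higher cohomology, and $h^0(\hat Q_N\otimes\alpha)=1$.

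The class $\phi_N^*[C]$ has eigenvalues $\lambda_i^2$. So the pullback of $\hat Q_N(-C)\otimes\alpha$ is a sum of $r$ line bundles with eigenvalues $\lambda_i-\lambda_i^2<0$. Hence $\hat Q_N(-C)\otimes\alpha$ has cohomology only in degree two, and by (\ref{eigen}) its Euler characteristic is $r\prod(\lambda_i-\lambda_i^2)/r^2=1$. The restriction sequence now shows that $\chi(Q_N)=0$ and $H^0(Q_N\otimes\alpha)=H^0(\hat Q_N\otimes\alpha)$.

Evaluation at $\alpha$ is a nonzero section of $\hat Q_N\otimes\alpha$, because $\alpha$ does not lie on all translates of a divisor. So the map $N^{-1}\to H(Q_N)$ corresponding to the identity in (\ref{adjunction}) is an isomorphism on every fiber. This proves (1) and (2).

By (\ref{mukai}), $\End\hat Q_N$ becomes trivial on an abelian \'etale cover, so it is a sum of $r^2$ torsion line bundles. Each of the $r^2$ elements $\eta\in K(N)$ occurs, since $\hat Q_N\otimes\eta\cong\hat Q_N$. This gives the formula in (3), and shows that $Q_N$ is simple. It is also polystable, because by (\ref{mukai}) it is so on an \'etale cover. Hence it is stable.

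The bundle $Q_N$ determines the class of $N$ by (2). The line bundles in one ample class are translates of each other, so the corresponding bundles are the twists $Q_N\otimes\alpha$. There are $r^4$ values of $\alpha$ for which the determinant is $\Lambda$. By (3), $Q_N\otimes\alpha\cong Q_N$ holds for exactly $r^2$ values of $\alpha$. This proves (4).
\end{proof}

\subsection{Transversality}
For $r=4$ the next statement is due to Pauly \cite{Pa}.

\begin{proposition}\label{reduced}
Let $N$ be $r$-admissible and $E=Q_N$. Then the elements $\psi_\alpha$ of (\ref{petri}) span $H^0(\End E\otimes K)/H^0(K)$. Consequently the points in Proposition \ref{construction}(4) are reduced isolated points of the base scheme.
\end{proposition}

\begin{proof}
The sections $s_\alpha$ span the fibers of the line bundle $N^{-1}$. By duality and (\ref{grr}), the sections $t_\beta$ span the fibers of a line bundle of class $N-r\Theta$. Consider the pairing
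\[ b(\alpha,\beta)=\langle s_\alpha,t_\beta\rangle\in H^0(K\otimes\alpha\otimes\beta^{-1}). \]
It is not identically zero, since the vectors $s_\alpha(x)$ span $E_x$.

The line bundle $H(K)$ has class $-\Theta$ by (\ref{grr}), and its fiber at $\gamma\ne0$ is $H^0(K\otimes\gamma)$. So $b$ is a nonzero section of a line bundle on $A\times A$. In coordinates diagonalizing $N$ relative to $\Theta$, the Hermitian form of this line bundle is
\[ \sum_{i=1}^2\Big(\lambda_i|z_i|^2+(r-\lambda_i)|w_i|^2-|z_i-w_i|^2\Big). \]
The $i$th summand has determinant $\lambda_i(r-\lambda_i)-r=0$. Thus the form is semipositive of rank two, and the divisor of $b$ is invariant under the abelian surface $A_0\subset A\times A$ tangent to the kernel of the form \cite[\S3.3]{BL}. The form is positive definite on the diagonal $\Delta$, so $A_0+\Delta=A\times A$. It follows that the divisor of $b$ contains no translate of $\Delta$. In particular
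\begin{equation}\label{nonzero}
b(\alpha+\eta,\alpha)\ne0\quad\text{for each $\eta\neq0$ and general $\alpha$.}
\end{equation}

For $\eta\in K(N)$ choose an isomorphism $\iota_\eta:E\to E\otimes\eta$. Since $E$ is simple, these isomorphisms commute up to scalars. So $K(N)$ acts on $\End E$ by conjugation, and it acts on each summand $\eta$ by a character. The $\iota_\eta$ form a basis of each fiber of $\End E$, and the center of a matrix algebra consists of the scalars. Hence these characters are pairwise distinct.

Let $W$ be the span of the $\psi_\alpha$. Conjugation by $\iota_\eta$ takes $\psi_\alpha$ to a multiple of $\psi_{\alpha+\eta}$. So $W$ is invariant, and it is the sum of its projections to the spaces $H^0(K\otimes\eta)$. For $\eta\ne0$ this space is a line. The projection of $\psi_\alpha$ to it is proportional to $\operatorname{tr}(\iota_\eta\psi_\alpha)$, which is $b(\alpha+\eta,\alpha)$ up to a nonzero factor. By (\ref{nonzero}), $W$ contains all these $r^2-1$ lines.
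\end{proof}

\section{The base locus in rank five}\label{sec:base}

\begin{lemma}\label{enlarge}
Let $F$ be a bundle all of whose subsheaves have $\chi\le0$. Then $F$ is a subsheaf of a semistable bundle of slope one and the same rank.
\end{lemma}

\begin{proof}
We may assume $\chi(F)<0$. The subsheaves with $\chi=0$ are saturated and closed under sums. So there is a largest one, $F_0$, and it is a proper subbundle, possibly zero. Let $F^+\supset F$ be the elementary modification of colength one defined by a line in a fiber $F_x$ not contained in $(F_0)_x$. Then $F_0$ is saturated in $F^+$. If $G\subset F^+$ had $\chi(G)>0$, we would get $\chi(G\cap F)=0$, hence $G\cap F\subset F_0$, hence $G\subset F_0$, which is absurd. So $F^+$ again satisfies the hypothesis, and we repeat until $\chi=0$.
\end{proof}

The rank four case of the following theorem is in \cite{Pa}. We treat it along with rank five, as the argument is the same.

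\begin{theorem}\label{classification}
Let $E$ be a stable bundle of slope one and rank $r\le5$ without theta divisor. Then $E\cong Q_N$ for an $r$-admissible line bundle $N$.
\end{theorem}

\begin{proof}
By Theorem \ref{raynaud}, $r$ is $4$ or $5$. When $r=5$ we assume the statement known for $r=4$.

Suppose first that $\delta(E)\le r$. The bundle $H(E)$ has some rank $m\ge1$. Evaluating sections at $m-1$ suitable covectors of $E$, we get a generically surjective map $H(E)\to\bigoplus_{i=1}^{m-1}\cP_{x_i}$. Its kernel is a line bundle $N^{-1}$, and its image has degree at most zero with respect to $\Theta$. Therefore
\[ N\cdot\Theta\le\delta(E)\le r. \]

The inclusion $N^{-1}\subset H(E)$ is a nonzero section of $E\otimes N\otimes\cP$, so $N\otimes\cP_x$ is effective for general $x\in C$. An effective divisor on $A$ which is not ample is zero or a sum of translates of one elliptic curve $Y$. If $N$ were not ample, then $\cP_x$, respectively $\cP_x|_Y$, would be independent of $x\in C$. This is impossible, since $C$ generates $\hat A$. Thus $N$ is ample, and (\ref{adjunction}) gives a nonzero map
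\[ u:Q_N\to E. \]

Let $F$ be the image of $u$, and choose $F'\supset F$ as in Lemma \ref{enlarge}. By (\ref{adjunction}) there is a nonzero map $N^{-1}\to H(F')$. So $F'$ has no theta divisor, and $\rk F\ge4$ by Theorem \ref{raynaud}.

Assume that $r=5$ and $\rk F=4$. Then $F'$ is stable by Theorem \ref{raynaud}, so $F'\cong Q_{N_0}$ with $N_0$ of class $2\Theta$. The nonzero map $N^{-1}\to H(F')=N_0^{-1}$ shows that $N\otimes N_0^{-1}$ is effective, of degree at most one with respect to $\Theta$. By Lemma \ref{degreeone} it is trivial. Then $u$ is a nonzero map between stable bundles of slope one and different ranks, a contradiction.

Hence $\rk F=r$, and so $\chi(N)\ge r\ge N\cdot\Theta$. Together with $(N\cdot\Theta)^2\ge4\chi(N)$ this leaves two possibilities. Either $N$ is $r$-admissible, or $r=N\cdot\Theta=5$ and $\chi(N)=6$. In the second case the class $N-2\Theta$ has square zero and degree one, contradicting Lemma \ref{degreeone}. In the first case $u$ is a generically surjective map between bundles of the same rank and degree, so it is an isomorphism.

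Finally suppose that $\delta(E)>r$. Then $\delta(E^\dagger)<r$ by Lemma \ref{delta}. Applying the first part to $E^\dagger$, we get $E^\dagger\cong Q_N$ with $N$ $r$-admissible. But $\delta(Q_N)=r$ by Proposition \ref{construction}(2), so this case does not occur.
\end{proof}

From now on a \emph{Raynaud bundle} means a bundle $Q_N$ with $N$ of class $2\Theta$. By Theorem \ref{classification}, the Serre dual of a Raynaud bundle is a Raynaud bundle. Fix one of them, $R_0$, and put $L_0=\Lambda\otimes(\det R_0)^{-1}$, where $\deg\Lambda=5$.

\begin{corollary}\label{baselocus}
The base locus of $\theta_5$ is the disjoint union of $25\,\nu_5(C)$ reduced points in the stable locus and the surface
\[ Z=\{(R_0\otimes\alpha)\oplus(L_0\otimes\alpha^{-4}):\alpha\in A\}.\qed \]
\end{corollary}

\section{A partial resolution}\label{sec:res}

\subsection{The construction}
Let $U\subset M_5$ be the open set consisting of the stable bundles and the sums $R\oplus L$ of stable bundles of ranks $4$ and $1$. It contains $Z$. Consider the semistable bundles lying over $U$ which have no line subbundle of degree one. This is an open condition. The bundles satisfying it are the stable ones and the nonsplit extensions
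\begin{equation}\label{extension}
0\to R\to E\to L\to0 .
\end{equation}
All of them are simple. So they form an open subspace $U^+$ of the algebraic space of simple bundles with determinant $\Lambda$ \cite{AK}. It is smooth of dimension $24$, and it comes with a morphism $\pi:U^+\to U$.

\begin{lemma}\label{proper}
The morphism $\pi$ is proper and birational.
\end{lemma}

\begin{proof}
It is an isomorphism over the stable locus. At $E_0=R\oplus L$ we have
\[ H^1(\End_0E_0)=V_0\oplus V_+\oplus V_-,\qquad V_+=\Ext^1(L,R),\quad V_-=\Ext^1(R,L), \]
where $\End_0$ denotes trace-free endomorphisms and $\dim V_\pm=4$. The group $\C^*$ of automorphisms of $E_0$ modulo scalars acts on the three summands with weights $0,1,-1$.

By Luna's slice theorem (see \cite{La}), $M_5$ is \'etale locally $H^1(\End_0E_0)\git\C^*$. In this model the $\C^*$-orbits correspond to isomorphism classes of semistable bundles, and stabilizers correspond to automorphism groups modulo scalars. Write a point as $(v,x,y)$. If $x$ and $y$ are both nonzero, the orbit is closed with trivial stabilizer, so the bundle is stable. If both are zero, the bundle is split. If exactly one is nonzero, the point flows to a fixed point, and the bundle is a nonsplit extension. Its subbundle has rank four if $x\ne0$, and rank one if $y\ne0$.

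Thus $U^+$ is \'etale locally $\{x\ne0\}/\C^*$. This is the product of $V_0$ with the total space of $V_-\otimes\cO(-1)$ over $\PP(V_+)$. The map $\pi$ is induced by the proper map from this total space onto the cone of tensors of rank at most one in $V_+\otimes V_-$.
\end{proof}

Let $Z^+\subset U^+$ be the preimage of $Z$, with the reduced structure. It consists of the extensions (\ref{extension}) in which $R$ is a Raynaud bundle. It is irreducible of dimension $2+3=5$.

\subsection{The base scheme on the resolution}
Let $L$ be a line bundle of degree one. Its theta divisor $\Theta_L\subset A$ is a copy of $C$. For $\alpha\in\Theta_L$, let $\sigma_\alpha$ and $\tau_\alpha$ span $H^0(L\otimes\alpha)$ and $H^0(L^\dagger\otimes\alpha^{-1})$. Each $\tau_\alpha$ has a single zero, and this zero determines $\alpha$.

\begin{lemma}\label{span}
Let $R=Q_N$ be a Raynaud bundle. As $\alpha$ runs over any infinite subset of $\Theta_L$, the products $s_\alpha\tau_\alpha$ span the four-dimensional space $H^0(R\otimes L^\dagger)$.
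\end{lemma}

\begin{proof}
The dimension is four, because $\chi(R\otimes L^\dagger)=4$ and $\Hom(R,L)=0$. Let $W$ be the span of the products, and let $y\in C$ be the zero of one of the $\tau_\alpha$. Then the evaluation map $W\to(R\otimes L^\dagger)_y$ has a nonzero kernel.

The remaining $\tau_\alpha$ do not vanish at $y$. The corresponding vectors $s_\alpha(y)$ are the functionals on $H^0(N\otimes\cP_y)$ given by evaluation at infinitely many points of $\Theta_L$. Their common kernel is $H^0(N\otimes\cP_y(-\Theta_L))$. This is one-dimensional, as the line bundle has class $\Theta$. So the evaluation map has rank three, and $\dim W\ge4$.
\end{proof}

\begin{proposition}\label{smoothbase}
Near $Z^+$ the scheme $\pi^{-1}(B)$ is smooth and equal to $Z^+$.
\end{proposition}

\begin{proof}
Let $E\in Z^+$ be an extension (\ref{extension}), with class
\[ 0\ne x\in\Ext^1(L,R)=H^0(R^\dagger\otimes L)^* . \]
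It is enough to show that the differentials of the $\vartheta_\alpha$ at $E$ span a space of dimension at least $24-5=19$. In this proof $s_\alpha$ and $t_\alpha$ denote the sections belonging to $R$.

The space $\Hom(E,R\otimes K)$ embeds in the cotangent space at $E$, and we have an exact sequence
\begin{equation}\label{cotangent}
0\to H^0(R\otimes L^\dagger)\to\Hom(E,R\otimes K)\to H^0(\End R\otimes K).
\end{equation}

First let $\alpha\notin\Theta_L$. Then $L\otimes\alpha$ has no cohomology. So $H^0(E\otimes\alpha)$ is spanned by $s_\alpha$, and $H^0(E^\dagger\otimes\alpha^{-1})$ is spanned by a lift of $t_\alpha$. By (\ref{petri}), the differential of $\vartheta_\alpha$ lies in the middle term of (\ref{cotangent}) and maps to $s_\alpha\otimes t_\alpha$. These $\alpha$ are dense in $A$. So by Proposition \ref{reduced} the images span a space of dimension at least $15$.

Now let $\alpha\in\Theta_L$. The obstruction to lifting $t_\alpha$ to $E^\dagger\otimes\alpha^{-1}$ is the number $\langle x,t_\alpha\sigma_\alpha\rangle$. By Lemma \ref{span}, applied to $R^\dagger$ and $L^\dagger$, it is nonzero for all but finitely many $\alpha\in\Theta_L$. For these $\alpha$ the space $H^0(E^\dagger\otimes\alpha^{-1})$ is spanned by $\tau_\alpha$. By duality $H^0(E\otimes\alpha)$ is also one-dimensional, so it is spanned by $s_\alpha$. Hence the differential of $\vartheta_\alpha$ is $s_\alpha\tau_\alpha$. By Lemma \ref{span}, these elements span the left term of (\ref{cotangent}).

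Altogether we get at least $15+4=19$ independent differentials.
\end{proof}

\section{The degree in rank five}\label{sec:degree}

\subsection{The contribution of the surface}

\begin{proposition}\label{contribution}
The component of $B$ supported on $Z$ contributes $13500$ to the last integral in (\ref{excess}).
\end{proposition}

\begin{proof}
Segre classes are preserved by proper birational pushforward \cite[Prop.~4.2]{Fu}; for intersection theory on algebraic spaces see \cite{Vi}. By Lemma \ref{proper} and Proposition \ref{smoothbase}, the contribution is
\[ \int_{Z^+}\frac{(1+c_1(\pi^*\cL))^{24}}{c(\mathcal N)}, \]
where $\mathcal N$ is the normal bundle of $Z^+$ in $U^+$.

On $C\times A$ consider the families $\mathcal R=R_0\otimes\cP$ and $\mathcal M=L_0\otimes\cP^{-4}$. They define two bundles of rank four on $A$,
\[ \mathcal V_+=R^1p_*(\mathcal M^*\otimes\mathcal R),\qquad \mathcal V_-=R^1p_*(\mathcal R^*\otimes\mathcal M). \]
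By (\ref{grr}) with $m=\pm5$, both have Chern character $4+100\,\Theta$. Hence
\[ c(\mathcal V_\pm)=e^{v},\qquad v=100\,\Theta. \]

Let $q:X=\PP(\mathcal V_+)\to A$ be the bundle of lines, and let $h=c_1(\cO(1))$. On $C\times X$ we have the universal extension
\[ 0\to\mathcal R(1)\to\mathcal E\to\mathcal M\to0, \]
which defines a surjective map $\rho:X\to Z^+$. A point of $Z^+$ determines its subbundle $R$ and its extension class up to a scalar. By Proposition \ref{construction}(3) there are exactly $16$ values of $\alpha$ with $R_0\otimes\alpha\cong R$. So $\rho$ is a finite map of smooth spaces with $16$ points in every fiber. Hence it is \'etale of degree $16$.

Since $\chi(R_0)=0$, formula (\ref{grr}) gives
\[ \ell:=c_1(\rho^*\pi^*\cL)=-c_1(Rp_*\mathcal E)=4\Theta+16\Theta=20\,\Theta. \]
In K-theory, modulo trivial bundles, the pullback of the tangent bundle of $U^+$ is $-Rp_*\End_0\mathcal E=\mathcal V_+(1)+\mathcal V_-(-1)$, and the tangent bundle of $X$ is $\mathcal V_+(1)$. Therefore
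\[ \frac1{c(\rho^*\mathcal N)}=\frac1{c(\mathcal V_-(-1))}=\sum_{i\ge0}\frac{(-v)^i}{i!}\,(1-h)^{-4-i}. \]
Using $q_*(h^{3+j})=(-v)^j/j!$, we obtain
\[ q_*\frac1{c(\rho^*\mathcal N)}=\sum_{i,j\ge0}\frac{(-v)^{i+j}}{i!\,j!}\binom{6+i+j}{3+j}=20-70v+126v^2. \]
So the contribution equals
\begin{align*}
\frac1{16}\int_A&\left(20\binom{24}2\ell^2-70\cdot24\,\ell v+126\,v^2\right)\\
&=\frac{2}{16}\,(2208000-3360000+1260000)=13500.\qedhere
\end{align*}
\end{proof}

\subsection{The formula}

\begin{theorem}\label{main}
For every smooth projective curve $C$ of genus two,
\[ \deg\theta_5=9224-25\,\nu_5(C). \]
Here $\nu_5(C)$ equals the number of Rosati-symmetric endomorphisms $\varphi$ of the Jacobian with $\varphi^2=\varphi+1$.
\end{theorem}

\begin{proof}
By (\ref{volume}), (\ref{excess}), Corollary \ref{baselocus} and Proposition \ref{contribution}, the degree is $22724-13500-25\,\nu_5(C)$. Since $t^2-5t+5$ is irreducible, the $5$-admissible classes are exactly the symmetric endomorphisms $f$ with $f^2-5f+5=0$. Put $\varphi=f-2$.
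\end{proof}

\begin{remark}
We have $\nu_5(C)=0$ unless the Jacobian lies on the Humbert surface of discriminant $5$. At a general point of this surface the only solutions are $\varphi$ and $1-\varphi$, so the degree is $9174$. In rank four the same arguments give $46-16=30$, in agreement with \cite{Pa}.
\end{remark}

\section{Dependence of the degree on the curve}\label{sec:jump}

Let $d_r$ be the maximum of $\deg\theta_r$ over all curves of genus two.

\begin{theorem}\label{jump}
For every $r\ge5$ and every curve $C$ of genus two,
\[ \deg\theta_r\le d_r-r^2\nu_r(C). \]
There are curves with $\nu_r(C)>0$. Hence the degree of $\theta_r$ is independent of the curve if and only if $r\le4$.
\end{theorem}

\begin{proof}
Let $n=r^2-1$, and let $d$ be the degree of $\theta_r$ for $C$. Choose a general basis $f_0,\dots,f_n$ of $H^0(\cL)$, and consider the equations
\begin{equation}\label{system} f_1=\dots=f_n=0 \end{equation}
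on the stable locus. They have $d$ simple solutions with $f_0\ne0$. By Proposition \ref{reduced}, the $r^2\nu_r(C)$ bundles $Q_N$ are simple solutions too.

Now deform $(C,\Lambda)$. The spaces $H^0(\cL)$ have constant dimension, so the $f_i$ extend, and all these simple solutions persist. Choose a sequence of deformations $C_t$ converging to $C$ whose Jacobians have N\'eron--Severi group $\Z\Theta$. We claim that for $C_t$ close to $C$, none of the deformed solutions is a base point.

This is clear for the first $d$ solutions. Suppose that solutions $E_t$ converging to some $Q_N$ are base points. By Proposition \ref{construction}(2), semicontinuity and the compactness of $A$, we have $h^0(E_t\otimes\alpha)=1$ for all $\alpha$ when $t$ is small. Represent the direct images by a two-term complex of vector bundles over the family of Jacobians. Then $H(E_t)$ is the kernel of a bundle map of constant corank one, and these kernels converge uniformly to $H(Q_N)=N^{-1}$. So, under a topological trivialization of the family, $c_1(H(E_t))=-N$. But $N$ is not a multiple of $\Theta$, because its eigenvalues are distinct for $r\ge5$. This contradicts the choice of $C_t$.

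Thus the theta map of $C_t$ is \'etale at $d+r^2\nu_r(C)$ points of one fiber, which proves the inequality.

For $r\ge5$ the discriminant $r(r-4)$ of $t^2-rt+r$ is positive and not a square. The principally polarized abelian surfaces with real multiplication by $\Z[t]/(t^2-rt+r)$ include the Humbert surface of this discriminant \cite[Ch.~IX]{vdG}. A very general member of it is simple, hence a Jacobian, and the class corresponding to $t$ is $r$-admissible. For $r\le4$ the degree is constant by the results quoted in the Introduction.
\end{proof}

\section{Final remarks}

The numbers $d_r$ for $r=2,3,4,5$ are
\[ 1,\quad 2,\quad 30,\quad 9224. \]
Beauville's question remains open for $r\ge6$. In rank six the bound of Lemma \ref{delta} also allows line bundles of class $3\Theta$, so a classification of the base points must deal with quotients of bundles $Q_N$ of rank nine. Moreover, the base locus then contains the sums $R\oplus L\oplus L'$, where the moduli space is more singular than along $Z$.

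For $r=5$ the inequality of Theorem \ref{jump} is an equality, and the degree depends only on the lattice $\NS(A)$ together with the class $\Theta$. We do not know whether these data determine the degree in every rank.

\end{document}
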